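\documentclass[12pt]{article}
\usepackage{amsfonts, amssymb, amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathbf{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{Weighted norm inequalities for multi-parameter multilinear spectral multipliers under Gaussian upper bounds}
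\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the multi-parameter Coifman--Meyer theorem of Muscalu, Pipher, Tao and Thiele for arbitrary non-negative self-adjoint operators with Gaussian heat kernel upper bounds on doubling spaces. No continuity of the heat kernels, conservation property or product formula is assumed. The theorem holds for any number of parameters and any degree of multilinearity. It covers the multiple weights over rectangles, symbols with a limited number of derivatives, and commutators with little bmo functions. The main step is a linear decomposition of the low frequency part of a function. Up to a square function error, this part is locally a combination of boundedly many fixed functions, which take over the role of the constants.
\end{abstract}
\tableofcontents

\section{Introduction}

The multiplier theorem of Coifman and Meyer \cite{CM}, extended in \cite{GT,KS}, is the basic result of multilinear harmonic analysis. Its multi-parameter version is due to Muscalu, Pipher, Tao and Thiele \cite{MPTT1,MPTT2}, and the corresponding weighted theories were developed in \cite{LOPTT} and \cite{LMV}. Bui and Duong \cite{BD} showed that one-parameter weighted estimates survive when the symbol has so few derivatives that the kernel is no longer of Calder\'on--Zygmund type. In the linear theory the Fourier transform and all smoothness of the kernel can be dispensed with: a Gaussian upper bound for a heat kernel is enough, in one or several parameters \cite{DOS,DSY,CDLWY}. Our aim is to bring the multi-parameter multilinear theory to the same generality.

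Let $m\geq 2$ be the degree of multilinearity and $N\geq 1$ the number of parameters. We make two assumptions, for $1\leq i\leq N$ and $1\leq j\leq m$.

\begin{enumerate}
\item[\textbf{(H1)}] $(X_i,d_i)$ is a metric space with a Borel regular measure $\mu_i$, and the volumes $V_i(x,t)=\mu_i(B(x,t))\in(0,\infty)$ satisfy $V_i(x,at)\leq Ca^{n_i}V_i(x,t)$ for $a\geq 1$.
\item[\textbf{(H2)}] $L_{ij}$ is a non-negative self-adjoint operator on $L^2(\Omega_i)$, where $\Omega_i\subset X_i$ is open, and the kernel of $e^{-tL_{ij}}$ satisfies
$$
|e^{-tL_{ij}}(x,y)|\leq \frac{C}{V_i(x,\sqrt t)}\exp\Big(-\frac{d_i(x,y)^2}{ct}\Big),\qquad t>0.
$$
\end{enumerate}

Examples are magnetic Schr\"odinger operators with non-negative locally integrable potentials, and real symmetric uniformly elliptic operators in divergence form with Dirichlet conditions on an arbitrary open set; see \cite{O}.

Put $\XX=X_1\times\cdots\times X_N$, with the product measure $\mu$. For functions $f_1,\ldots,f_m$ on $\XX$, let $D_{ij}=\sqrt{L_{ij}}$ act on $f_1\otimes\cdots\otimes f_m$ in the $i$-th variable of $f_j$. These operators commute, and we write $D=(D_{ij})$. The multilinear spectral multiplier with symbol $\sigma$ is
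\begin{equation}\label{defT}
T_\sigma(\vec f)(x)=\big[\sigma(D)(f_1\otimes\cdots\otimes f_m)\big](x,\ldots,x),\qquad x\in\XX
\end{equation}
(the precise definition is in Section 4). The symbol depends on $\xi_i=(\xi_{i1},\ldots,\xi_{im})\in\mathbb R^m$, $1\leq i\leq N$, and is even in each $\xi_{ij}$. Where all $\xi_i\neq0$, it has continuous derivatives satisfying
\begin{equation}\label{symbol}
|\partial_{\xi_1}^{\alpha_1}\cdots\partial_{\xi_N}^{\alpha_N}\sigma(\xi)|\leq C\prod_{i=1}^N|\xi_i|^{-|\alpha_i|},\qquad |\alpha_i|\leq s_i.
\end{equation}
A typical example with $m=N=2$ is the mixed paraproduct
$$
\int_0^\infty\!\!\int_0^\infty a(t_1,t_2)\,\partial_{t_1}u_1\,\partial_{t_2}u_2\,dt_1dt_2,\qquad u_j=(e^{-t_1L_{1j}}\otimes e^{-t_2L_{2j}})f_j,\quad a\in L^\infty.
$$

Suppose that $s_i>mn_i/2$, and put $r_0=\max\{1,mn_1/s_1,\ldots,mn_N/s_N\}$. We prove in Theorem \ref{main} that (H1) and (H2) alone imply
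$$
\|T_\sigma(\vec f)\|_{L^p(v_{\vec w})}\leq C\prod_{j=1}^m\|f_j\|_{L^{p_j}(w_j)}
$$
for $r_0<p_j<\infty$, $1/p=\sum_j1/p_j$ and every $\vec w$ in the class $A_{\vec P/r_0}$ over rectangles. The same bound holds for commutators. For Fourier multipliers with $N=1$ and $m=2$, these are the conditions on derivatives, exponents and weights in \cite{BD}. To our knowledge, no multi-parameter theorem of this kind was known under (H1) and (H2), even for smooth symbols and without weights.

The classical proofs use the fact that the product of a high frequency and a low frequency function again has high frequency, or at least that low frequency functions are nearly constant on small balls. Neither fact is available here. Our substitute is Theorem \ref{structure}, which expresses the low frequency part of $f$, near each dyadic cube, through boundedly many functions that stay fixed along trees of cubes. The functions and the trees do not depend on $f$. The decomposition is therefore linear and can be applied in all parameters at once, which would not be possible with a stopping time depending on $f$.

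Section 2 collects the facts we need about heat kernels and weights. In Section 3 we prove the decomposition and a weighted estimate for multi-parameter model operators. Section 4 applies these results to spectral multipliers, their commutators, and Fourier multipliers.

\section{Kernel estimates and multiple weights}

\subsection{Dyadic cubes and kernel estimates}

Here we consider one space $(X,d,\mu)$ with exponent $n$ and one operator $L$ on $L^2(\Omega)$. We write $M$ for the uncentred maximal operator, $M_\epsilon f=M(|f|^\epsilon)^{1/\epsilon}$, and $\langle f\rangle_E$ for the mean of $f$ on $E$.

Fix $\delta=2^{-10}$. By \cite[Theorem 2.2]{HK} there are nested partitions $\cD_k$, $k\in\mathbb Z$, of $X$ into cubes $J$ with $B(z_J,\delta^k/3)\subset J\subset B(z_J,2\delta^k)$. The generation $k(J)$ is regarded as part of the cube, and $t_J=\delta^{k(J)}$. We write $J\preceq I$ if $J\subset I$ and $k(J)\geq k(I)$, and $J\prec I$ if moreover $k(J)>k(I)$. A collection of cubes is \emph{convex} if, with $J\preceq I$, it contains every cube between them. A \emph{tree} is a convex collection with a largest element, its \emph{top}.

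Extend $D=\sqrt L$ by zero on $L^2(X\setminus\Omega)$. Condition (H2) implies the Davies--Gaffney estimate, and hence finite propagation speed \cite[Section 3]{CS}: for some $c_0$,
\begin{equation}\label{speed}
\chi_E\cos(tD)\chi_F=0\qquad\text{if } d(E,F)>c_0|t|.
\end{equation}
We use one $c_0$ for all the $L_{ij}$. Let $J^*$ be the union of the cubes of $\cD_{k(J)}$ at distance at most $10(1+c_0)t_J$ from $J$.

For a real even Schwartz function $\theta$ put $\theta[k]=\theta(\delta^kD)\chi_\Omega$. For every $A>0$,
\begin{equation}\label{kernel}
|\theta[k](x,y)|\leq C_AV(y,\delta^k)^{-1}(1+\delta^{-k}d(x,y))^{-A}.
\end{equation}
Indeed, (H2) gives this bound for $(1+\delta^{2k}L)^{-a}$ when $2a>n$. One such operator can be factored out on each side of $\theta[k]$, and the middle factor has $L^2$ off-diagonal decay of every order by (\ref{speed}) and Fourier inversion. If $\theta(0)=0$, then \cite[Theorem 3.1]{DOS} and Khintchine's inequality give
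\begin{equation}\label{LP}
\Big\|\Big(\sum_k|\theta[k]f|^2\Big)^{1/2}\Big\|_q\leq C_q\|f\|_q,\qquad 1<q<\infty.
\end{equation}
All these constants are uniform for $\theta$ in a bounded set of Schwartz functions.

Put $\beta=(m+2)n+2$ and
$$
\|u\|_J=\big\|(1+d(\cdot,J)/t_J)^{-\beta}u\big\|_\infty,\qquad K_J(y)=V(y,t_J)^{-1}(1+d(y,J)/t_J)^{-\beta}.
$$
Then $\|u\|_{L^\infty(J^*)}\leq C\|u\|_J$, and $\|u\|_J\leq\|u\|_I$ when $J\preceq I$. For $J\in\cD_k$, (\ref{kernel}) gives
\begin{equation}\label{local}
\|\theta[k]f\|_J\leq C\int K_J|f|\,d\mu\leq C\inf_JMf,\qquad \|\theta[k]u\|_J\leq C\|u\|_J.
\end{equation}
If $\theta(0)=0$, we factor out one resolvent power and use (\ref{LP}) and the Fefferman--Stein inequality to obtain
\begin{equation}\label{LP2}
\Big\|\Big(\sum_J\|\theta[k(J)]f\|_J^2\chi_J\Big)^{1/2}\Big\|_q\leq C_q\|f\|_q,\qquad 1<q<\infty.
\end{equation}

Fix a real even $\phi\in C^\infty$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Put
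$$
P_k=\phi[k],\qquad \psi(\tau)=\phi(\delta\tau)-\phi(\delta^{-2}\tau).
$$
Then $P_{k+1}P_k=P_k$ and $\psi[k]=P_{k+1}-P_{k-2}$. Let $\cE_k$ be the space of functions $u$ such that $\|u\|_J<\infty$ for one (equivalently, every) cube $J$, and $P_{k+1}u=u$. We have $P_kf\in\cE_k\subset\cE_{k+1}$.

\subsection{Multiple weights}

A rectangle in $\XX$ is a product of balls. The classes $A_t$ on $\XX$ and the norm $\|b\|_{\bmo}=\sup_R\langle|b-\langle b\rangle_R|\rangle_R$ are defined with rectangles. An $A_t$ weight on $\XX$ is in $A_t$ in each variable, uniformly in the others. The reverse H\"older and John--Nirenberg inequalities hold over rectangles, by iteration of the one-parameter inequalities.

Let $1\leq r<p_1,\ldots,p_m<\infty$ and $1/p=\sum_j1/p_j$. For $\vec w=(w_1,\ldots,w_m)$ put
$$
q_0=p,\quad \nu_0=v_{\vec w}=\prod_{j=1}^mw_j^{p/p_j},\qquad \frac1{q_j}=\frac1r-\frac1{p_j},\quad \nu_j=w_j^{-q_j/p_j}\quad(1\leq j\leq m).
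$$
Then
\begin{equation}\label{balance}
\sum_{j=0}^m\frac1{q_j}=\frac mr,\qquad \prod_{j=0}^m\nu_j^{1/q_j}=1.
\end{equation}
The next definition is that of \cite{LOPTT} for the exponents $p_j/r$, with rectangles in place of cubes.

\begin{defn}
We write $\vec w\in A_{\vec P/r}$ if $\ \sup_R\prod_{j=0}^m\langle\nu_j\rangle_R^{1/q_j}<\infty$.
\end{defn}

Call a pair $(q,w)$ \emph{admissible} if $1/m<q<\infty$ and $w\in A_{mq}$. Constants will depend on weights only through upper bounds for their characteristics.

\begin{rem}\label{weights}
{\rm Let $\vec w\in A_{\vec P/r}$.

(i) By (\ref{balance}) and H\"older's inequality, $\nu_j\in A_{mq_j/r}$. So the pairs $(q_j,\nu_j)$, $0\leq j\leq m$, are admissible. Since $A_{\vec P/r}\subset A_{\vec P}$, the pairs $(p_j',w_j^{1-p_j'})$ are admissible too.

(ii) The reverse H\"older inequality for $\nu_1,\ldots,\nu_m$ gives $\vec w\in A_{\vec P/r_1}$ for all $r_1>r$ close to $r$.

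(iii) There is $c>0$ such that, for real $b\in\bmo$ and real $\tau$ with $|\tau|\,\|b\|_{\bmo}\leq c$, replacing one $w_j$ by $w_je^{p_j\tau b}$ keeps $\vec w$ in $A_{\vec P/r}$, uniformly. To see this, subtract $\langle b\rangle_R$ from $b$ and use the reverse H\"older and John--Nirenberg inequalities.}
\end{rem}

We use Rubio de Francia's theorem on a single factor $X$ in the following form.

\begin{prop}\label{extrap}
Suppose that a family of pairs $(F,G)$ satisfies $\|F\|_{L^q(w)}\leq C\|G\|_{L^q(w)}$ for one $q>1/m$ and all $w\in A_{mq}$. Then this holds for all admissible $(q,w)$. If $(F_z,G_z)$ are pairs of the family depending measurably on $z$, and $Z$ is an iterated Lebesgue norm in $z$ with exponents in $[1,\infty)$, then also $\|(F_z)\|_{L^q(w;Z)}\leq C\|(G_z)\|_{L^q(w;Z)}$.
\end{prop}

The first statement is \cite[Theorem 3.9]{CMP} applied to $(|F|^{1/m},|G|^{1/m})$; its proof uses only the weighted bounds for $M$. For the second, add one index at a time: take $q$ equal to its exponent, use Fubini's theorem, and extrapolate again. The proposition applies in particular to the pairs $(M_{1/m}f,f)$.

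\section{Main results}

\subsection{A linear decomposition of the low frequency part}

We continue with one space and one operator.

\begin{thm}\label{structure}
Let $k_0\in\mathbb Z$. There exist countably many trees $\cT_\gamma$ with tops $I_\gamma$, functions $u_\gamma$ with $\|u_\gamma\|_{I_\gamma}\leq1$, linear functionals $c_{\gamma,J}$, and linear operators $\cR_J$ with values in $\cE_{k(J)}$, with the following properties.
\begin{enumerate}[(a)]
\item Each cube belongs to $\cT_\gamma$ for at most $C$ indices $\gamma$.
\item For $J\in\cD_k$ and $k\geq k_0$,
$$
P_kf=\sum_{\gamma:\,J\in\cT_\gamma}c_{\gamma,J}(f)\,u_\gamma+\cR_Jf,\qquad |c_{\gamma,J}(f)|+\|\cR_Jf\|_J\leq C\|P_kf\|_J.
$$
\item For $1<q<\infty$,
$$
\Big\|\Big(\sum_\gamma\sup_{J\in\cT_\gamma}|c_{\gamma,J}(f)|^2\chi_J+\sum_{k(J)\geq k_0}\|\cR_Jf\|_J^2\chi_J\Big)^{1/2}\Big\|_q\leq C_q\|f\|_q.
$$
\end{enumerate}
The constants do not depend on $k_0$.
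\end{thm}

For the Laplacian on $\mathbb R^n$ one can take $u_\gamma=1$ and $c_{\gamma,J}(f)=\langle P_kf\rangle_J$. The general statement was suggested by two known results. One is the finite dimensionality of spaces of harmonic functions of polynomial growth \cite{CoM}, for which a mean value inequality suffices \cite{Li}. The other is the Carleson embedding theorem with arbitrary matrix weights \cite{CT}. The idea of following a test function until it degenerates comes from local $T(b)$ arguments such as \cite{AHLMT}. The proof uses none of these results directly. It rests on two lemmas.

\begin{lem}\label{net}
There is an integer $\kappa$ with the following property. For each cube $I$, the unit ball $\mathcal B_I$ of $(\cE_{k(I)},\|\cdot\|_I)$ has a subset $\cU_I$ with at most $\kappa$ elements such that, for every $v\in\mathcal B_I$, some $u\in\cU_I$ satisfies $\|v-u\|_J\leq1/10$ for all $J\prec I$.
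\end{lem}

\emph{Proof:} Put $H_\rho=\{x:d(x,I)\leq\rho t_I\}$, and let $v\in2\mathcal B_I$ and $J\prec I$. Outside $H_1$ we have
$$
|v(x)|(1+d(x,J)/t_J)^{-\beta}\leq2(2\delta)^\beta<1/10.
$$
So it suffices to find a $1/10$-net of $\mathcal B_I$ in $L^\infty(H_1)$.

Write $P=P_{k(I)+1}$ and $\chi=\chi_{H_\rho}$. Since $Pv=v$,
$$
v=P(\chi P\chi)v+P(1-\chi)v+P\chi P(1-\chi)v.
$$
By (\ref{kernel}), the last two terms add up to at most $C/\rho$ on $H_1$. Fix $\rho$ with $C/\rho\leq1/20$. Then
$$
\|v\|_{L^\infty(H_1)}\leq 1/20+C\mu(I)^{-1/2}\|\chi P\chi v\|_2,\qquad v\in2\mathcal B_I.
$$
Also $\|\chi v\|_2\leq C\mu(I)^{1/2}$, and $\chi P\chi$ has Hilbert--Schmidt norm at most $C$. Hence at most $C\eta^{-2}$ of its singular values exceed $\eta$. It follows that $\mathcal B_I$ can be split into at most $C(\eta)$ parts, each of whose images under $\chi P\chi$ has diameter at most $\eta\mu(I)^{1/2}$ in $L^2$. Take $\eta$ small and choose one element from each part. \eop

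For a tree $\cT$ with top $I$ put
$$
O_\cT f=\sup_{J\in\cT}\|P_{k(J)}f-P_{k(I)}f\|_J\,\chi_J.
$$

\begin{lem}\label{osc}
Consider a family of trees such that each cube belongs to at most $C$ of them. Then $\|(\sum_\cT|O_\cT f|^2)^{1/2}\|_q\leq C_q\|f\|_q$ for $1<q<\infty$.
\end{lem}

\emph{Proof:} We may assume that the family and its trees are finite. Fix $\cT$ with top $I$. For the generations $k>k(I)$ that occur in $\cT$, let $E_k$ be the union of the cubes of $\cT\cap\cD_k$, and put
$$
\rho_k=(1+\delta^{-k}d(\cdot,E_k))^{-n-1},\qquad \widetilde E_k=\{x:d(x,E_k)\leq\delta^k\}.
$$
Sums over $k$ below are restricted to these generations. We have
\begin{equation}\label{rho}
\sum_\cT\rho_k\leq C\ \text{ for each } k,\qquad \sum_k\rho_k\chi_{X\setminus\widetilde E_k}\leq C\ \text{ for each }\cT.
\end{equation}
The first bound follows from the overlap assumption and doubling. The second holds because the sets $E_k$ decrease, so that $\delta^{-k}d(y,E_k)$ grows at least geometrically.

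Let $Q_k=P_k-P_{k-1}$, $g_k=\chi_{\widetilde E_k}Q_kf$ and $g_k'=Q_kf-g_k$. Fix $x\in J\in\cT\cap\cD_h$. Then
$$
P_hf-P_{k(I)}f=\sum_{k\leq h}\psi[k]g_k+\sum_{k\leq h}\psi[k]g_k'.
$$
Put $f_\cT=\sum_k\psi[k]g_k$. The first sum differs from $P_hf_\cT$ only in the terms with $|k-h|\leq2$. By (\ref{local}), its $\|\cdot\|_J$ norm is at most $CMf_\cT(x)+C\sup_kMg_k(x)$. We apply the Fefferman--Stein inequality and the $\ell^2$-valued extension of the dual of (\ref{LP}). The total contribution of the first sums is then at most
$$
C\Big\|\Big(\sum_{\cT,k}|g_k|^2\Big)^{1/2}\Big\|_q\leq C\Big\|\Big(\sum_{\cT,k}\rho_k|Q_kf|^2\Big)^{1/2}\Big\|_q\leq C\|f\|_q.
$$

For the second sum, let $J_k\in\cT\cap\cD_k$ be the ancestor of $J$. Since $J_k\subset E_k$ and $\beta\geq2n+2$,
$$
\|\psi[k]g_k'\|_J\leq\|\psi[k]g_k'\|_{J_k}\leq C\int K_{J_k}|g_k'|\,d\mu\leq C\mathcal A_k(\rho_k|g_k'|)(x),
$$
where $\mathcal A_k$ has kernel $V(y,\delta^k)^{-1}(1+\delta^{-k}d(x,y))^{-n-1}$. The adjoints $\mathcal A_k^*$ are dominated by $CM$. By duality and the Fefferman--Stein inequality, the total contribution of the second sums is at most
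$$
C\Big\|\Big(\sum_\cT\Big(\sum_k\rho_k|g_k'|\Big)^2\Big)^{1/2}\Big\|_q\leq C\Big\|\Big(\sum_{\cT,k}\rho_k|Q_kf|^2\Big)^{1/2}\Big\|_q\leq C\|f\|_q.
$$
Here we used the Cauchy--Schwarz inequality and (\ref{rho}). \eop

\emph{Proof of Theorem \ref{structure}:} We write $\dist_J$ for distance in the norm $\|\cdot\|_J$. It does not increase when $J$ is replaced by a descendant.

\emph{Step 1. Construction.} The indices will be finite sequences
$$
\gamma=((I_1,u_1),\ldots,(I_a,u_a)),\qquad I_1\succ\cdots\succ I_a,\quad u_e\in\cU_{I_e}.
$$
We put $|\gamma|=a$, $I_\gamma=I_a$, $u_\gamma=u_a$ and $F_\gamma=\operatorname{span}\{u_1,\ldots,u_a\}$. Each $\gamma$ comes with a convex collection $\cS_\gamma$. We start from the empty sequence, with $F_\emptyset=\{0\}$ and $\cS_\emptyset=\bigcup_{k\geq k_0}\cD_k$.

Suppose that $\gamma$ and $\cS_\gamma$ are given. For $I\in\cS_\gamma$ and $u\in\cU_I$ put
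$$
\cS(\gamma,I,u)=\{J\in\cS_\gamma:\ J\prec I,\ \dist_J(u,F_\gamma)>1/4\},
$$
$$
\cG(\gamma,I)=\{I\}\cup\bigcup_{u\in\cU_I}\cS(\gamma,I,u).
$$
By monotonicity of the distances, $\{I\}\cup\cS(\gamma,I,u)$ and $\cG(\gamma,I)$ are trees with top $I$. We declare the maximal cubes of $\cS_\gamma$ to be \emph{principal} for $\gamma$. If $I$ is principal, so are the maximal cubes among those $J\prec I$ which lie in $\cS_\gamma\setminus\cG(\gamma,I)$. The trees $\cG(\gamma,I)$ with $I$ principal partition $\cS_\gamma$.

The successors of $\gamma$ are the sequences $\gamma'=(\gamma,(I,u))$ such that $I$ is principal for $\gamma$, $u\in\cU_I$, and $\cS_{\gamma'}:=\cS(\gamma,I,u)$ is not empty. For $\gamma\neq\emptyset$ we set $\cT_\gamma=\{I_\gamma\}\cup\cS_\gamma$.

\emph{Step 2. The lengths are bounded.} Let $J\in\cS_\gamma$ and $|\gamma|=a\geq1$. Then $u_1,\ldots,u_a\in\mathcal B_{I_a}$, $J\prec I_a$, and
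\begin{equation}\label{indep}
\|u_e\|_J\leq1,\qquad \dist_J(u_e,\operatorname{span}\{u_1,\ldots,u_{e-1}\})>1/4\qquad(1\leq e\leq a).
\end{equation}
So no two of the $u_e$ lie within $1/10$ of the same element of $\cU_{I_a}$. By Lemma \ref{net}, $a\leq\kappa$.

A cube of $\cS_\gamma$ lies in exactly one tree $\cG(\gamma,I)$ with $I$ principal. Hence it lies in $\cT_{\gamma'}$ for at most $\kappa$ successors $\gamma'$. This proves (a). It also shows that the family of all $\cG(\gamma,I)$ with $I$ principal has bounded overlap. The same is true of the trees $\cG^+(\gamma,I)$ obtained by adding the children of all cubes of $\cG(\gamma,I)$.

\emph{Step 3. The main estimate.} For $I$ principal for $\gamma$ put
$$
\cM_{\gamma,I}f=\sup_{J\in\cG(\gamma,I)}\dist_J(P_{k(J)}f,F_\gamma)\,\chi_J.
$$
We claim that
\begin{equation}\label{key}
\sum_{\gamma,I}|\cM_{\gamma,I}f|^2\leq C|Mf|^2+C\sum_{\gamma,I}|O_{\cG^+(\gamma,I)}f|^2.
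\end{equation}

Let $I'$ be one of the principal cubes selected directly after $I$. Then $I'\in\cG^+(\gamma,I)$, and $\dist_{I'}(u,F_\gamma)\leq1/4$ for all $u\in\cU_I$. Lemma \ref{net} gives $\dist_{I'}(v,F_\gamma)\leq\frac12\|v\|_I$ for $v\in\cE_{k(I)}$. Since $F_\gamma\subset\cE_{k(I)}$, we may subtract any element of $F_\gamma$ from $v$. Therefore
\begin{equation}\label{contract}
\dist_{I'}(v,F_\gamma)\leq\tfrac12\dist_I(v,F_\gamma),\qquad v\in\cE_{k(I)}.
\end{equation}

Fix $x$ and $\gamma$. Let $I^0\succ I^1\succ\cdots$ be the principal cubes for $\gamma$ which contain $x$, if there are any. Put
$$
\alpha_e=\dist_{I^e}(P_{k(I^e)}f,F_\gamma),\qquad o_e=O_{\cG^+(\gamma,I^e)}f(x).
$$
Monotonicity, and (\ref{contract}) with $v=P_{k(I^e)}f$, give
$$
\cM_{\gamma,I^e}f(x)\leq\alpha_e+o_e,\qquad \alpha_{e+1}\leq\tfrac12\alpha_e+o_e.
$$
Thus $\sum_e|\cM_{\gamma,I^e}f(x)|^2\leq C\alpha_0^2+C\sum_eo_e^2$.

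If $\gamma=\emptyset$, then $\alpha_0\leq CMf(x)$ by (\ref{local}). If $\gamma=(\gamma^-,(I,u))$, then $I^0\in\cG(\gamma^-,I)$ and $F_{\gamma^-}\subset F_\gamma$, so $\alpha_0\leq\cM_{\gamma^-,I}f(x)$. Each pair $(\gamma^-,I)$ arises from at most $\kappa$ sequences $\gamma$. Induction on $|\gamma|\leq\kappa$ now proves (\ref{key}).

\emph{Step 4. The coefficients.} Given $J\in\cD_k$ with $k\geq k_0$, choose $\gamma=\gamma(J)$ of maximal length $a$ with $J\in\cS_\gamma$. Then $J$ is principal for $\gamma$, since otherwise it would lie in $\cS_{\gamma'}$ for a successor $\gamma'$. Let $\gamma_e$ be the initial segment of $\gamma$ of length $e$.

By (\ref{indep}), the coordinate functionals $z_1,\ldots,z_a$ of the basis $u_1,\ldots,u_a$ of $(F_\gamma,\|\cdot\|_J)$ have norms at most $5^\kappa$. Extend them to $(\cE_k,\|\cdot\|_J)$ by the Hahn--Banach theorem. Set
$$
c_{\gamma_e,J}(f)=z_e(P_kf),\qquad \cR_Jf=P_kf-\sum_{e=1}^az_e(P_kf)u_e,
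$$
and let all other coefficients at $J$ be zero. This gives (b).

The functional $z_e$ vanishes on $F_{\gamma_{e-1}}$, and the map $v\mapsto v-\sum_ez_e(v)u_e$ vanishes on $F_\gamma$. Also $J\in\cG(\gamma_{e-1},I_e)$. Hence
$$
|c_{\gamma_e,J}(f)|\chi_J\leq C\cM_{\gamma_{e-1},I_e}f,\qquad \|\cR_Jf\|_J\chi_J\leq C\cM_{\gamma(J),J}f.
$$
Part (c) follows from (\ref{key}) and Lemma \ref{osc}. \eop

\subsection{Weighted estimates for sums of localized operators}

When $\vec w\in A_{\vec P}$, the weights $w_j$ need not be Muckenhoupt weights, but their duals are. As in \cite{LMV}, we therefore estimate the inputs by duality.

An \emph{index set} is a countable set $\Lambda$, divided into classes, with a cube $J_\lambda$ attached to each $\lambda$, such that each cube occurs at most $C$ times. For $Y=(y_1,y_2)$ put
$$
\|z\|_Y=\Big(\sum_{\text{classes }\Gamma}\Big(\sum_{\lambda\in\Gamma}|z_\lambda|^{y_2}\Big)^{y_1/y_2}\Big)^{1/y_1},\qquad Y'=(y_1',y_2').
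$$
If $y_1=y_2$, the classes play no role.

\begin{defn}\label{deftype}
A family of bounded operators $\Theta_\lambda:L^2(J_\lambda^*)\to L^2(X)$ has type $Y\in\{1,2\}^2$ if there are conditional expectations $U_\lambda$ on $J_\lambda^*$ such that
\begin{equation}\label{type}
\Big\|\sum_\lambda\Theta_\lambda g_\lambda\Big\|_{L^q(w)}\leq C\big\|\big((U_\lambda|g_\lambda|^2)^{1/2}\big)_\lambda\big\|_{L^q(w;Y)}
\end{equation}
for all finite sums and all admissible $(q,w)$. Each $U_\lambda$ is either the identity or the averaging operator of a finite partition of $J_\lambda^*$.
\end{defn}

\begin{lem}\label{criterion}
Let $Y\in\{1,2\}^2$. Let $S_\lambda:L^2(X)\to L^\infty(J_\lambda^*)$ be linear operators with
$$
\|S_\lambda f\|_\infty\leq C\int K_{J_\lambda}|f|\,d\mu,\qquad \big\|(\|S_\lambda f\|_\infty\chi_{J_\lambda})\big\|_{L^q(Y')}\leq C_q\|f\|_q\quad(1<q<\infty).
$$
Then, for admissible $(q,w)$ and $b_\lambda=\|g_\lambda\|_1/\mu(J_\lambda)$,
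\begin{equation}\label{synth}
\Big\|\sum_\lambda S_\lambda^*g_\lambda\Big\|_{L^q(w)}\leq C\|(b_\lambda\chi_{J_\lambda})\|_{L^q(w;Y)}.
\end{equation}
In particular, $(S_\lambda^*)$ has type $Y$, with $U_\lambda$ the mean over $J_\lambda^*$.
\end{lem}

\emph{Proof:} We may assume that $\Lambda$ is finite. By duality, (\ref{synth}) holds for $w=1$ and $1<q<\infty$, and
$$
|S_\lambda^*g_\lambda(x)|\leq Cb_\lambda(1+d(x,J_\lambda)/t_{J_\lambda})^{n-\beta}.
$$
By Proposition \ref{extrap} it suffices to treat $q=1$ and $w\in A_m$. We use an atomic decomposition.

Let $H(x)=\|(b_\lambda\chi_{J_\lambda}(x))\|_Y$, and let $H_J$ be the $Y$-norm of $(b_\lambda)$ restricted to $\{\lambda:J_\lambda\succeq J\}$. For $a\in\mathbb Z$ put $\Lambda_a=\{\lambda:2^a<H_{J_\lambda}\leq2^{a+1}\}$. The $Y$-norm of $(b_\lambda\chi_{J_\lambda}(x))_{\lambda\in\Lambda_a}$ is at most $2^{a+1}$, as one sees from the smallest such cube containing $x$. The maximal cubes $I$ among the $J_\lambda$, $\lambda\in\Lambda_a$, are disjoint and lie in $\{H>2^a\}$.

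For one such $I$, let $G$ be the sum of $S_\lambda^*g_\lambda$ over $\lambda\in\Lambda_a$ with $J_\lambda\preceq I$. Then $\|G\|_q\leq C_q2^a\mu(I)^{1/q}$ for $1<q<\infty$. The cube $I$ has at most $C\delta^{-en}$ descendants at depth $e$. So, for $d(x,I)>t_I$,
$$
|G(x)|\leq C2^a\sum_{e\geq0}\delta^{-en}\Big(\frac{\delta^et_I}{d(x,I)}\Big)^{\beta-n}\leq C2^a\Big(\frac{t_I}{d(x,I)}\Big)^{\beta-n}.
$$
Near $I$ we use the reverse H\"older inequality for $w$. Away from $I$ we use $w(B(z_I,\rho t_I))\leq C\rho^{mn}w(I)$ and $\beta-n>mn$. This gives $\|G\|_{L^1(w)}\leq C2^aw(I)$. The sum over $I$ and $a$ is at most $C\|H\|_{L^1(w)}$. \eop

\begin{cor}\label{examples}
Let $\theta$ be a real even Schwartz function and $\Lambda$ an index set.
\begin{enumerate}[(a)]
\item For an integer $a\geq0$, the operators $\theta[k(J_\lambda)+a]$ on $L^2(J_\lambda^*)$ have type $(1,1)$. If $\theta(0)=0$, they have type $(2,2)$. The constants do not depend on $a$.
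\item The adjoints of $\chi_{J_\lambda^*}\theta[k(J_\lambda)]\cR_{J_\lambda}$ have type $(2,2)$, and hence type $(1,1)$.
\item Suppose that $J_\lambda\in\cT_{\gamma_\lambda}$. The adjoints of $f\mapsto c_{\gamma_\lambda,J_\lambda}(f)\chi_{J_\lambda^*}$ have type $(1,1)$. They have type $(2,1)$ if $\gamma_\lambda$ is constant on each class and each $\gamma$ occurs in at most $C$ classes.
\end{enumerate}
\end{cor}

\emph{Proof:} Parts (b) and (c) follow from Lemma \ref{criterion}, Theorem \ref{structure} and (\ref{local}).

For (a), split $J_\lambda^*$ into cubes $J'$ of generation $k(J_\lambda)+a$. The pairs $(\lambda,J')$, with the cubes $J'$, form an index set. By (\ref{local}) and (\ref{LP2}), Lemma \ref{criterion} applies to the operators $\chi_{J'}\theta[k(J')]$. Applying (\ref{synth}) to the functions $\chi_{J'}g_\lambda$ gives (\ref{type}), with $U_\lambda$ the averaging over the cubes $J'$. \eop

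Now suppose that each factor $X_i$ carries an index set $\Lambda_i$. For $\lambda=(\lambda_1,\ldots,\lambda_N)$ put $R_\lambda=\prod_iJ_{\lambda_i}$ and $R_\lambda^*=\prod_iJ^*_{\lambda_i}$. An operator with index $\lambda$ will denote the tensor product of the operators with indices $\lambda_i$.

\begin{lem}\label{tensor}
If $(\Theta_{\lambda_i})$ has type $Y^i$ for each $i$, then (\ref{type}) holds on $\XX$ for the tensor products, with the iterated norm $Y=Y^1(Y^2(\cdots Y^N))$.
\end{lem}

\emph{Proof:} Let $N=2$ and $h_{\lambda_1}=\sum_{\lambda_2}\Theta_{\lambda_2}g_{\lambda_1,\lambda_2}$. Applying (\ref{type}) in $x_1$ bounds the left side by
$$
C\|((U_{\lambda_1}|h_{\lambda_1}|^2)^{1/2})\|_{L^q(w;Y^1)}.
$$
For fixed $x_1$, the inner expression is an iterated Lebesgue norm of $(\lambda_1,z)\mapsto h_{\lambda_1}(z,x_2)$. So Proposition \ref{extrap}, in the variable $x_2$, allows us to replace $|h_{\lambda_1}|$ by $\|((U_{\lambda_2}|g_{\lambda_1,\lambda_2}|^2)^{1/2})\|_{Y^2}$. The exponents of $Y^2$ are at most $2$, so Minkowski's inequality moves the quadratic mean $U_{\lambda_1}$ inside the $Y^2$-norm. For larger $N$, repeat the last two steps in $x_3,\ldots,x_N$. \eop

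\subsection{Weighted estimates for multi-parameter model operators}

A \emph{balanced system} on $X$ consists of an index set and operators
$$
S^0_\lambda:L^2(J_\lambda^*)\to L^2(J_\lambda^*),\qquad S^j_\lambda:L^2(X)\to L^2(J_\lambda^*)\quad(1\leq j\leq m),
$$
such that $(S^0_\lambda),((S^1_\lambda)^*),\ldots,((S^m_\lambda)^*)$ have types $(y_{j1},y_{j2})$, $0\leq j\leq m$, with
$$
\sum_{j=0}^m\frac1{y_{j1}}=\sum_{j=0}^m\frac1{y_{j2}}=m.
$$
In other words, in each of the two positions exactly two exponents equal $2$.

\begin{thm}\label{model}
Let $1<r<2$, $r<p_j<\infty$ and $\vec w\in A_{\vec P/r}$. Let a balanced system be given on each $X_i$. Let $\Pi_\lambda$ be $m$-linear maps with
$$
\|\Pi_\lambda(g_1,\ldots,g_m)\|_{L^\infty(R_\lambda^*)}\leq\prod_{j=1}^m\mu(R_\lambda)^{-1/r}\|g_j\|_{L^r(R_\lambda^*)}.
$$
Then, uniformly over finite sums,
$$
\Big\|\sum_\lambda S^0_\lambda\Pi_\lambda(S^1_\lambda f_1,\ldots,S^m_\lambda f_m)\Big\|_{L^p(v_{\vec w})}\leq C\prod_{j=1}^m\|f_j\|_{L^{p_j}(w_j)},\qquad f_j\in L^2(\XX).
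$$
\end{thm}

The proof uses a factorization of sequence spaces, in the spirit of Frazier and Jawerth \cite{FJ} and of Lozanovskii's duality \cite{Lo}.

\medskip

\emph{Proof:} Let $Y_0,\ldots,Y_m$ be the iterated norms given by Lemma \ref{tensor}. Each has $2N$ exponents $y_{jh}$. Put
$$
\alpha^j_\lambda=\mu(R_\lambda)^{-1/r}\|S^j_\lambda f_j\|_r,\qquad \alpha_\lambda=\prod_{j=1}^m\alpha^j_\lambda,\qquad \cN(z)=\|(z_\lambda\chi_{R_\lambda^*})\|_{L^p(\nu_0;Y_0)}.
$$
By Lemma \ref{tensor}, the left side of the asserted inequality is at most $C\cN(\alpha)$. We may assume that $\cN(\alpha)>0$.

Since $mp>1$, the map $z\mapsto\cN(|z|^m)^{1/m}$ is a lattice norm. By the Hahn--Banach theorem there are $\eta_\lambda\geq0$ with $\sum\eta_\lambda z_\lambda^{1/m}\leq\cN(z)^{1/m}$ for all $z\geq0$, and with equality at $z=\alpha$. The numbers $e_\lambda=\eta_\lambda(\alpha_\lambda/\cN(\alpha))^{1/m}$ sum to $1$. From now on, sums and products run over the $\lambda$ with $e_\lambda>0$. Put
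$$
\mathbb G(z)=\prod_\lambda z_\lambda^{e_\lambda},\qquad E_\lambda=e_\lambda/\mu(R_\lambda).
$$
The inequality of arithmetic and geometric means gives
\begin{equation}\label{out}
\mathbb G(z/\alpha)\leq\Big(\sum_\lambda e_\lambda(z_\lambda/\alpha_\lambda)^{1/m}\Big)^m\leq\cN(z)/\cN(\alpha).
\end{equation}

Let $Z_0=Y_0$. For $j\geq1$, let $Z_j$ be the iterated norm with exponents given by $1/z_{jh}=1/y_{jh}-1/r'$. These exponents are finite because $r'>2$, and $\sum_{j=0}^m1/z_{jh}=m/r$ for each $h$. We claim that there are $b^j_\lambda>0$ with
\begin{equation}\label{factor}
\prod_{j=0}^mb^j_\lambda=E_\lambda^{m/r},\qquad \|(b^j_\lambda\chi_{R_\lambda^*})\|_{L^{q_j}(\nu_j;Z_j)}\leq C\quad(0\leq j\leq m).
\end{equation}

To prove this, regard $E_\lambda\chi_{R_\lambda}(x)$ as a probability density in the variables $x,\Gamma_1,\lambda_1,\ldots,\Gamma_N,\lambda_N$, where $\Gamma_i$ is the class of $\lambda_i$. Write it as the product $\pi_0\pi_1\cdots\pi_{2N}$ of its successive conditional densities, and set
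$$
H^j_\lambda(x)=\pi_0^{1/q_j}\prod_{h=1}^{2N}\pi_h^{1/z_{jh}},\qquad b^j_\lambda=\exp\big\langle\log(H^j_\lambda\nu_j^{-1/q_j})\big\rangle_{R_\lambda}.
$$
Then $\|(H^j_\lambda)\|_{L^{q_j}(Z_j)}=1$. On $R_\lambda$, the function $H^j_\lambda$ takes finitely many positive values and $\log\nu_j$ is integrable, so $b^j_\lambda$ is well defined. The identity in (\ref{factor}) follows from (\ref{balance}). By Jensen's inequality,
$$
b^j_\lambda\chi_{R_\lambda^*}\leq CM^{(1)}_{1/m}\cdots M^{(N)}_{1/m}(H^j_\lambda\nu_j^{-1/q_j}),
$$
where $M^{(i)}$ acts in $x_i$. Since $(q_j,\nu_j)$ is admissible, Proposition \ref{extrap} gives the bound in (\ref{factor}).

Next fix $j\geq1$. Choose $g_\lambda$ on $R_\lambda^*$ with $\|g_\lambda\|_{r'}^{r'}=\mu(R_\lambda)$ and $\int S^j_\lambda f_j\,\overline{g_\lambda}\,d\mu=\mu(R_\lambda)\alpha^j_\lambda$. We use Lemma \ref{tensor}, and then H\"older's inequality with $1/p_j'=1/r'+1/q_j$. This gives
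\begin{align*}
\Big\|\sum_\lambda E_\lambda^{1/r'}b^j_\lambda&(S^j_\lambda)^*g_\lambda\Big\|_{L^{p_j'}(w_j^{1-p_j'})}\\
&\leq C\Big(\sum_\lambda E_\lambda\int(U_\lambda|g_\lambda|^2)^{r'/2}d\mu\Big)^{1/r'}\|(b^j_\lambda\chi_{R_\lambda^*})\|_{L^{q_j}(\nu_j;Z_j)}\leq C,
\end{align*}
because each integral is at most $\mu(R_\lambda)$. Pairing with $f_j$, we obtain
\begin{equation}\label{in}
\mathbb G(\alpha^jb^jE^{-1/r})\leq\sum_\lambda e_\lambda\alpha^j_\lambda b^j_\lambda E_\lambda^{-1/r}=\sum_\lambda\mu(R_\lambda)\alpha^j_\lambda b^j_\lambda E_\lambda^{1/r'}\leq C\|f_j\|_{L^{p_j}(w_j)}.
\end{equation}

Multiply (\ref{out}) with $z=b^0$ by (\ref{in}) for $j=1,\ldots,m$. By (\ref{factor}), the product of the left sides is $1$, and $\cN(b^0)\leq C$. Hence $\cN(\alpha)\leq C\prod_j\|f_j\|_{L^{p_j}(w_j)}$. \eop

\section{Application to multilinear spectral multipliers}

We first recall the linear situation. Under a Gaussian upper bound, a symbol with $s>n/2$ derivatives gives an operator bounded on $L^p$, $1<p<\infty$ \cite{DOS}. It is bounded on $L^p(w)$ for $p>r_0=\max\{1,n/s\}$ and $w\in A_{p/r_0}$; see \cite{DSY}. Linear multipliers on products of two spaces are treated in \cite{CDLWY}.

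For multilinear Fourier multipliers with one parameter, unweighted estimates with $s>mn/2$ derivatives are due to Tomita \cite{T} and to Grafakos and Si \cite{GS}. Multiple weights and commutators were treated in \cite{BD,LS}. With several parameters, limited smoothness was studied in \cite{CL,CHLPZ}. Li, Martikainen and Vuorinen \cite{LMV} obtained the full class $A_{\vec P}$ for multi-parameter Calder\'on--Zygmund operators.

The one-parameter operators (\ref{defT}) were introduced by Wr\'obel \cite{W}. He proved their boundedness for $p>1$ under a product formula, which says that a product of high and low frequencies has high frequency, and he proposed weakening that hypothesis. Bui \cite{B} obtained estimates in spaces of positive smoothness when the heat kernel is also H\"older continuous. Related paraproducts, with a further function of $L$ applied to the product, were studied in \cite{Be,F}.

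We now make (\ref{defT}) precise. Bounded operators $S_j:L^2\to L^\infty_{\rm loc}$ have kernels with $S_j(x,\cdot)\in L^2$, and we put
$$
\Tr(S_1,\ldots,S_m)H(x)=\int\prod_{j=1}^mS_j(x,y_j)H(y_1,\ldots,y_m)\,d\mu(y_1)\cdots d\mu(y_m).
$$
This is the unique continuous linear map on $L^2$ which sends $h_1\otimes\cdots\otimes h_m$ to $\prod_jS_jh_j$. For a bounded symbol $\sigma$ with compact support, we define
$$
T_\sigma(\vec f)=\Tr(S_1,\ldots,S_m)\,\sigma(D)(f_1\otimes\cdots\otimes f_m),
$$
where $S_j=\bigotimes_i\phi(\delta^kD_{ij})\chi_{\Omega_i}$ and $k$ is large. The result does not depend on $k$.

On $\mathbb R^m$ put
$$
\Psi(\xi)=\prod_j\phi(\xi_j)-\prod_j\phi(\delta^{-1}\xi_j),\qquad \widetilde\Psi(\xi)=\prod_j\phi(\delta\xi_j)-\prod_j\phi(\delta^{-2}\xi_j).
$$
Then $\sum_k\Psi(\delta^k\xi)=1$ for $\xi\neq0$, and $\widetilde\Psi\Psi=\Psi$. For a general symbol we define
\begin{equation}\label{series}
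T_\sigma(\vec f)=\sum_{\vec k\in\mathbb Z^N}T_{\sigma_{\vec k}}(\vec f),\qquad \sigma_{\vec k}(\xi)=\sigma(\xi)\prod_i\Psi(\delta^{k_i}\xi_i).
\end{equation}
This amounts to taking $\sigma=0$ where some $\xi_i=0$, which is immaterial if the $L_{ij}$ are injective. When the $f_j$ have bounded spectra, the series converges locally uniformly to the diagonal restriction in (\ref{defT}). For $\vec b=(b_1,\ldots,b_m)$, the commutator of an $m$-linear operator $T$ is
$$
T_{\vec b}(\vec f)=\sum_{j=1}^m\big(b_jT(\vec f)-T(f_1,\ldots,b_jf_j,\ldots,f_m)\big).
$$
For $T_\sigma$ it is formed term by term in (\ref{series}).

\begin{thm}\label{main}
Assume (H1) and (H2). Let $\sigma$ be even in each variable and satisfy (\ref{symbol}) with integers $s_i>mn_i/2$. Put
$$
r_0=\max\{1,\,mn_1/s_1,\ldots,mn_N/s_N\}.
$$
Let $r_0<p_1,\ldots,p_m<\infty$, $1/p=\sum_j1/p_j$ and $\vec w\in A_{\vec P/r_0}$.
\begin{enumerate}[(a)]
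\item For all $f_j\in L^2(\XX)\cap L^{p_j}(w_j)$,
$$
\|T_\sigma(\vec f)\|_{L^p(v_{\vec w})}\leq C\prod_{j=1}^m\|f_j\|_{L^{p_j}(w_j)}.
$$
\item For $\vec b\in\bmo^m$ and all bounded $f_j\in L^{p_j}(w_j)$ with bounded support,
$$
\|(T_\sigma)_{\vec b}(\vec f)\|_{L^p(v_{\vec w})}\leq C\max_j\|b_j\|_{\bmo}\prod_{j=1}^m\|f_j\|_{L^{p_j}(w_j)}.
$$
\end{enumerate}
In both cases the defining series converges unconditionally in $L^p(v_{\vec w})$.
\end{thm}

To apply Theorem \ref{model}, we decompose the operator in one parameter. So consider one space $X$ with operators $D=(D_1,\ldots,D_m)$. It is understood that $\theta[k]$, $P_k$ and the objects of Theorem \ref{structure} are formed with $D_j$ when they act on the $j$-th function.

For an integer $l\geq0$, let $\mathcal C_l$ be the class of functions
$$
G(\xi)=\int\prod_j\cos(\eta_j\xi_j)\,d\omega(\eta),
$$
where $\omega$ is a finite complex measure on $[0,2\delta^{-l}]^m$. Let $T[G,k]$ be the operator with symbol $(G\widetilde\Psi)(\delta^k\cdot)$, regarded as a linear map on $L^2(X^m)$. We use two operations on $\mathcal C_l$:
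\begin{equation}\label{ops}
G\mapsto G|_{\xi_j=0},\qquad G\mapsto(G-G|_{\xi_j=0})(1+\delta^{2l}\xi_j^{-2}).
\end{equation}
They preserve $\mathcal C_l$, because $(1-\cos\eta\tau)\tau^{-2}=\int_0^\eta(\eta-u)\cos(u\tau)\,du$. They are bounded in the supremum norm uniformly in $l$. Indeed, evenness and Bernstein's inequality give $|G-G|_{\xi_j=0}|\leq2\delta^{-2l}\xi_j^2\|G\|_\infty$.

\begin{prop}\label{decomp}
Fix $1<r<2$, $l\geq0$ and $k_0\in\mathbb Z$. For $k\geq k_0+l$ and $G\in\mathcal C_l$, the operator $T[G,k]$ is a sum of at most $C(l+1)$ expressions
\begin{equation}\label{form}
\sum_{\lambda:\ k(J_\lambda)=k-l}S^0_\lambda\,W_\lambda\,G^\sharp(\delta^kD)\,W'_\lambda\,(S^1_\lambda\otimes\cdots\otimes S^m_\lambda).
\end{equation}
In each of them, $G\mapsto G^\sharp$ is a composition of at most $m$ operations (\ref{ops}), the $S^j_\lambda$ form a balanced system, and
\begin{equation}\label{W}
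\|W_\lambda\|_{L^2(X^m)\to L^\infty(J_\lambda^*)}\,\|W'_\lambda\|_{L^r((J_\lambda^*)^m)\to L^2(X^m)}\leq C\delta^{-lmn/r}\mu(J_\lambda)^{-m/r}.
\end{equation}
The same systems, operators $W_\lambda,W'_\lambda$ and operations serve for all $G$ and $k$. All constants are independent of $l$ and $k_0$.
\end{prop}

\emph{Proof:} Put $h=k-l$. Let $\Phi$ be the Fourier transform of a smooth even probability density supported in $[-\delta/4,\delta/4]$. Then $\Phi\geq1/2$ on $[-2/\delta,2/\delta]$. Put $\zeta(\tau)=\tau^2\Phi(\tau)$. By (\ref{speed}), each of $\Phi[k]$, $\Phi[h]$ and $\zeta[k]$ enlarges supports by at most $c_0\delta^h$. The operator $G^\sharp(\delta^kD)$ enlarges them by at most $2c_0\delta^h$ in each variable.

For $J\in\cD_h$ and $x\in J^*$ we have $V(x,\delta^k)\geq c\,\delta^{ln}\mu(J)$. Hence
\begin{equation}\label{Phi}
\|\Phi[k]\|_{L^2\to L^\infty(J^*)}\leq C(\delta^{ln}\mu(J))^{-\frac12},\quad \|\Phi[k]\|_{L^r(J^*)\to L^2}\leq C(\delta^{ln}\mu(J))^{\frac12-\frac1r}.
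\end{equation}
The second bound follows from the first by duality and interpolation. The same bounds hold for $\Phi[h]$ and for $\mathbb A_Jg=\langle g\rangle_{J^*}\chi_{J^*}$. Since $\zeta[k]$ is bounded on $L^\infty$, they give (\ref{W}) in each of the cases below.

\emph{Step 1. Splitting the symbol.} By telescoping, $\widetilde\Psi$ is a sum of $m$ products. After a permutation of the variables, each has the form $\psi(\xi_1)\prod_{j\geq2}\phi_j(\xi_j)$, where $\phi_j$ is $\phi(\delta\,\cdot)$ or $\phi(\delta^{-2}\cdot)$. With $\tau=\xi_j$ and $G_0=G|_{\tau=0}$, we have
\begin{equation}\label{split}
\begin{aligned}
G\phi_j(\tau)=G_0\,\phi(\delta^{-l}\tau)&+G_0\,\big[\phi_j(\tau)-\phi(\delta^{-l}\tau)\big]\\
&+(G-G_0)(1+\delta^{2l}\tau^{-2})\Big[\frac{\tau^2\phi_j(\tau)}{\tau^2+\delta^{2l}}\Big].
\end{aligned}
\end{equation}
Each function in square brackets is even and vanishes at $0$, and its $e$-th derivative is at most $C_e(|\tau|+\delta^l)^{-e}$. A smooth partition of unity writes it as $\sum_{a=0}^l\theta^a(\delta^{-a}\tau)$. Here the $\theta^a$ are real and even, vanish at $0$, are supported in $[-2/\delta,2/\delta]$, and have uniformly bounded derivatives of each order.

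Apply (\ref{split}) with $j=2$, then to its first term with $j=3$, and so on. We obtain the main symbol
\begin{equation}\label{mainsymbol}
G(\xi_1,0,\ldots,0)\,\psi(\xi_1)\prod_{j\geq2}\phi(\delta^{-l}\xi_j)
\end{equation}
and at most $C(l+1)$ further symbols $G^\sharp(\xi)\prod_j\theta_j(\delta^{-a_j}\xi_j)$. In these, $0\leq a_j\leq l$, the $\theta_j$ are uniformly smooth and supported in $[-2/\delta,2/\delta]$, and two of them vanish at $0$.

\emph{Step 2. The further symbols.} Put $\widetilde\theta_j(\tau)=\theta_j(\tau)/\Phi(\delta^{a_j}\tau)^2$. We take the cubes themselves as indices. For $J\in\cD_h$, let $S^0_J$ be the identity and
$$
S^j_J=\chi_{J^*}\widetilde\theta_j[k-a_j],\qquad W'_J=\Phi[k]\otimes\cdots\otimes\Phi[k],\qquad W_J=\chi_J\Tr(\Phi[k],\ldots,\Phi[k]).
$$
The factors $\chi_{J^*}$ have no effect, by finite propagation. Since $\sum_{J\in\cD_h}\chi_J=1$, we get the form (\ref{form}). The identity has type $(1,1)$. By Corollary \ref{examples}(a), two inputs have type $(2,2)$ and the others have type $(1,1)$. So the system is balanced.

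\emph{Step 3. The main symbol.} From now on $G^\sharp(\xi)=G(\xi_1,0,\ldots,0)$, so that $G^\sharp(\delta^kD)$ acts on the first function only. Write $\psi=\zeta\Phi^2\widetilde\psi$, with $\widetilde\psi\in C_c^\infty$ vanishing near $0$. The operator given by (\ref{mainsymbol}) sends $\vec f$ to
\begin{equation}\label{para}
\sum_{J\in\cD_h}\zeta[k](g_J)\prod_{j\geq2}P_hf_j,\qquad g_J=\chi_J\Phi[k]\,G^\sharp(\delta^kD)\,\Phi[k]\chi_{J^*}\widetilde\psi[k]f_1.
\end{equation}
We apply Theorem \ref{structure} to each of $D_2,\ldots,D_m$. In the term with index $J$ we write
\begin{equation}\label{expand}
\prod_{j\geq2}P_hf_j=\prod_{j\geq2}(P_h-\cR_J)f_j+\sum\pm\prod_{j\geq2}\mathcal Z_jf_j.
\end{equation}
Here each $\mathcal Z_j$ is $P_h$ or $\cR_J$, and at least one of them is $\cR_J$.

Consider one product in the last sum. Since $\mathcal Z_jf_j\in\cE_h$, we have $\mathcal Z_jf_j=\Phi[h]^2\vartheta[h]\mathcal Z_jf_j$, where $\vartheta(\tau)=\phi(\delta\tau)/\Phi(\tau)^2$. Its contribution to (\ref{para}) therefore has the form (\ref{form}), with $S^0_J$ the identity and
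\begin{gather*}
S^1_J=\chi_{J^*}\widetilde\psi[k],\qquad S^j_J=\chi_{J^*}\vartheta[h]\mathcal Z_j\quad(j\geq2),\\
W'_J=\Phi[k]\otimes\Phi[h]\otimes\cdots\otimes\Phi[h],\qquad W_J=\pm\Tr(\zeta[k]\chi_J\Phi[k],\Phi[h],\ldots,\Phi[h]).
\end{gather*}
By Corollary \ref{examples}(a) and (b), the first input and one input containing $\cR_J$ have type $(2,2)$. All other families have type $(1,1)$, so this system is balanced.

\emph{Step 4. The terms with fixed functions.} The first product on the right of (\ref{expand}) equals
$$
\sum_{\vec\gamma:\ J\in\bigcap_j\cT_{\gamma_j}}\ \prod_{j\geq2}c_{\gamma_j,J}(f_j)\,u_{\gamma_j},\qquad \vec\gamma=(\gamma_2,\ldots,\gamma_m).
$$
Divide the tuples $\vec\gamma$ into $m-1$ groups, according to the first index $j_1$ at which $k(I_{\gamma_j})$ is largest. Fix one group. As indices we take the pairs $\lambda=(\vec\gamma,J)$ with $J\in\bigcap_j\cT_{\gamma_j}$, with one class for each $\vec\gamma$. This is an index set by Theorem \ref{structure}(a).

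If the class of $\vec\gamma$ is not empty, then $I_{\gamma_{j_1}}$ belongs to every $\cT_{\gamma_j}$, by convexity. So Theorem \ref{structure}(a) also shows that each value of $\gamma_{j_1}$ occurs in at most $C$ classes.

The contribution of the group to (\ref{para}) has the form (\ref{form}) with
\begin{gather*}
S^0_\lambda g=\Big(\prod_{j\geq2}u_{\gamma_j}\Big)\zeta[k](\chi_Jg),\qquad S^1_\lambda=\chi_{J^*}\widetilde\psi[k],\qquad S^j_\lambda f=c_{\gamma_j,J}(f)\chi_{J^*}\quad(j\geq2),\\
W'_\lambda=\Phi[k]\otimes\mathbb A_J\otimes\cdots\otimes\mathbb A_J,\qquad W_\lambda=\chi_J\Tr(\Phi[k],\mathbb A_J,\ldots,\mathbb A_J).
\end{gather*}
Within a class, the function $\prod_ju_{\gamma_j}$ is fixed, and it is bounded by $C$ on all the sets $J^*$. Thus Corollary \ref{examples}(a) bounds the sum of $S^0_\lambda g_\lambda$ over one class by its square function in $L^1(w)$, $w\in A_m$. Adding over the classes and using Proposition \ref{extrap}, we see that $(S^0_\lambda)$ has type $(1,2)$.

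By Corollary \ref{examples}(a) and (c), the first input has type $(2,2)$, the input $j_1$ has type $(2,1)$, and the other inputs have type $(1,1)$. In each position exactly two exponents equal $2$, so this system is also balanced. \eop

\emph{Proof of Theorem \ref{main}:} By Remark \ref{weights}(ii), there is $r\in(r_0,2)$ with $r<\min_jp_j$ and $\vec w\in A_{\vec P/r}$. Then $s_i>mn_i/r$ for all $i$. We first prove (a) and (b), with uniform constants, for finite sums $T=\sum\pm T_{\sigma_{\vec k}}$.

Put $F_{\vec k}(\xi)=\sigma_{\vec k}(\delta^{-k_1}\xi_1,\ldots,\delta^{-k_N}\xi_N)$. In each variable $\xi_i$, decompose $F_{\vec k}$ by the Fourier multipliers $\prod_j\phi(\eta_j)$ for $l_i=0$ and $\Psi(\delta^{l_i}\eta)$ for $l_i\geq1$. This gives $F_{\vec k}=\sum_{\vec l}F_{\vec k,\vec l}$. Each $F_{\vec k,\vec l}$ is the cosine transform of a finite measure on $\prod_i[0,2\delta^{-l_i}]^m$, and (\ref{symbol}) implies
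\begin{equation}\label{decay}
\|F_{\vec k,\vec l}\|_\infty\leq C\prod_i\delta^{l_is_i}.
\end{equation}
Since $\widetilde\Psi\Psi=\Psi$, we have $T(\vec f)=\sum_{\vec l}T^{\vec l}(\vec f)$ locally uniformly, where $T^{\vec l}$ has the symbol
$$
\sum_{\vec k}\pm F_{\vec k,\vec l}(\delta^{k_1}\xi_1,\ldots,\delta^{k_N}\xi_N)\prod_i\widetilde\Psi(\delta^{k_i}\xi_i).
$$

Fix $\vec l$. Apply Proposition \ref{decomp} on each $X_i$, with $l=l_i$ and with $k_0$ so negative that all the $k_i$ occurring in $T$ are covered. If $F_{\vec k,\vec l}$ is replaced by a product of cosines, the corresponding operator is a tensor product of $N$ operators $T[G_i,k_i]$. We may then take the tensor product of the $N$ decompositions. Both sides are linear in the symbol, so we can integrate the resulting identity against the measure representing $F_{\vec k,\vec l}$.

It follows that $T^{\vec l}(\vec f)$ is a sum of at most $C\prod_i(l_i+1)$ locally finite sums
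$$
\sum_\lambda S^0_\lambda\Pi_\lambda(S^1_\lambda f_1,\ldots,S^m_\lambda f_m),
$$
where $k_i=k(J_{\lambda_i})+l_i$ and
$$
\Pi_\lambda(g_1,\ldots,g_m)=\pm W_\lambda\,F^\sharp_{\vec k,\vec l}\big((\delta^{k_i}D_{ij})\big)\,W'_\lambda(g_1\otimes\cdots\otimes g_m).
$$
The operations (\ref{ops}) act in one group of variables with the others fixed, so $F^\sharp_{\vec k,\vec l}$ also satisfies (\ref{decay}). The norms from $L^r$ to $L^2$ and from $L^2$ to $L^\infty$ are multiplicative under tensor products, by Minkowski's inequality. By (\ref{W}) and the spectral theorem, $\Pi_\lambda$ satisfies the hypothesis of Theorem \ref{model} up to the factor $C\prod_i\delta^{l_i(s_i-mn_i/r)}$.

Put $\bar p=\min\{1,p\}$. Theorem \ref{model} and Fatou's lemma give
$$
\|T(\vec f)\|^{\bar p}_{L^p(v_{\vec w})}\leq C\sum_{\vec l}\prod_i(l_i+1)\delta^{\bar p\,l_i(s_i-mn_i/r)}\prod_j\|f_j\|^{\bar p}_{L^{p_j}(w_j)}.
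$$
The series converges, which proves (a) for $T$.

For (b) we use the conjugation method of \cite{CRW}. Let $b$ be real and bounded. For almost every $x$, the function
$$
H(z)=e^{zb(x)}T(f_1,\ldots,e^{-zb}f_j,\ldots,f_m)(x)
$$
is entire, and $H'(0)$ is the commutator in the $j$-th entry. By (a) and Remark \ref{weights}(iii),
$$
\|H(z)\|_{L^p(v_{\vec w})}\leq C\prod_j\|f_j\|_{L^{p_j}(w_j)}\qquad\text{for }|z|\leq\rho=c/\|b\|_{\bmo}.
$$
Subharmonicity of $|H|^p$ and Cauchy's estimate give $|H'(0)|^p\leq C\rho^{-p-2}\int_{|z|<\rho}|H|^p\,dA$ for every $p>0$. Integration in $x$ proves the bound for such $b$. For general real $b$, its truncations have $\bmo$ norm at most $C\|b\|_{\bmo}$ and converge to $b$ pointwise and in $L^2_{\rm loc}$. Since $T$ is continuous from $(L^2)^m$ to $L^\infty_{\rm loc}$, Fatou's lemma applies. Complex $b$ are handled by taking real and imaginary parts.

It remains to prove convergence. If one of the two series did not converge unconditionally, there would be sums $h_1,h_2,\ldots$ over disjoint finite sets of indices with norms bounded below. The uniform bounds for all choices of signs and Khintchine's inequality give $(\sum_e|h_e|^2)^{1/2}\in L^p(v_{\vec w})$. Then $\|h_e\|_{L^p(v_{\vec w})}\to0$ by dominated convergence, a contradiction. \eop

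The same proof covers Fourier multipliers that are not radial. The case $N=1$, $m=2$ of the next theorem is \cite[Theorem 4.2]{BD}.

\begin{thm}\label{fourier}
Let $X_i=\mathbb R^{n_i}$. Let $\sigma$ be a function of $\xi_i\in(\mathbb R^{n_i})^m$, $1\leq i\leq N$, which satisfies (\ref{symbol}) with $s_i>mn_i/2$. Then the conclusions of Theorem \ref{main} hold for the $m$-linear Fourier multiplier with symbol $\sigma$.
\end{thm}

\emph{Proof:} Take $L_{ij}=-\Delta$, read all cutoff functions as radial functions of $\xi_{ij}$, and read $G(D)$ as the Fourier multiplier with symbol $G$. Let $\mathcal C_l$ consist of the Fourier transforms of finite measures on $\{\max_j|\eta_j|\leq2\delta^{-l}\}$. The bounds (\ref{kernel}) and (\ref{LP}), and hence Corollary \ref{examples}(a), hold for all real Schwartz symbols $\theta$ on $\mathbb R^n$, with $\theta(0)=0$ where this was required.

Evenness of $G$ was otherwise used only in the last term of (\ref{split}). Replace that term by
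$$
(G-G_0)\Big[\frac{|\tau|^2\phi_j(\tau)}{|\tau|^2+\delta^{2l}}\Big]+\sum_{e=1}^n\Big(\delta^l\int_0^1(\partial_{\tau_e}G)(u\tau)\,du\Big)\Big[\frac{\delta^l\tau_e\phi_j(\tau)}{|\tau|^2+\delta^{2l}}\Big].
$$
The factors outside the square brackets belong to $\mathcal C_l$ and depend linearly on $G$. They are bounded by $C\|G\|_\infty$, by Bernstein's inequality. The functions in square brackets vanish at $0$ and satisfy the same derivative bounds as before. The rest of the argument is unchanged. \eop

\begin{rem}
{\rm (i) If $s_i\geq mn_i$ for all $i$, Theorem \ref{main} gives all exponents $1<p_j<\infty$ and the whole class $A_{\vec P}$. This class cannot be enlarged under (H1) and (H2). For Laplacians, the symbols $\exp(-\sum_it_i|\xi_i|^2)$ satisfy (\ref{symbol}) uniformly. For $f_j\geq0$ and $R$ a rectangle with radii $\sqrt{t_i}$, the corresponding operators dominate $c\prod_j\langle f_j\rangle_R\chi_R$. Uniform bounds for these averages force $\vec w\in A_{\vec P}$.

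(ii) Condition (\ref{symbol}) was used only through (\ref{decay}), which is a mixed H\"older--Zygmund condition. Under that condition, both theorems hold for real $s_i>mn_i/2$. We do not claim that this amount of smoothness is necessary for particular operators or exponents.}
\end{rem}

\end{document}
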